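\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\isomto}{\overset{\sim}{\to}}

\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Sym{Sym}

\def\bQ{{\mathbf Q}} \def\bC{{\mathbf C}}
\def\cO{{\mathcal O}} \def\cD{{\mathcal D}} \def\cC{{\mathcal C}}
\def\cP{{\mathcal P}} \def\cQ{{\mathcal Q}}
\def\rH{{\mathrm H}} \def\HH{{\mathrm{HH}}} \def\HT{{\mathrm{HT}}} \def\SH{{\mathrm{SH}}}
\def\fg{{\mathfrak g}} \def\fsl{{\mathfrak{sl}}} \def\fso{{\mathfrak{so}}}
\def\at{{\mathrm{at}}} \def\At{{\mathrm{At}}}
\def\pt{{\mathrm{pt}}} \def\pr{{\mathrm{pr}}} \def\ev{{\mathrm{ev}}} \def\id{{\mathrm{id}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
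\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Twisted derived equivalences of holomorphic symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an equivalence between Brauer-twisted derived categories of holomorphic symplectic varieties identifies their Looijenga--Lunts--Verbitsky Lie algebras. This answers a question of Bottini, Macr\`i and Stellari.

We also prove that twisted derived equivalent holomorphic symplectic varieties have isomorphic homological motives, compatibly with cup product, which answers the cohomological part of a question of Fu and Vial. The same holds for varieties with a holomorphic symplectic canonical cover. Along the way we show that $h^{2,0}$ is a twisted derived invariant of every smooth projective variety.
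\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, a variety is a smooth connected projective complex variety. It is \emph{holomorphic symplectic} if it carries a nowhere degenerate holomorphic two-form. For a variety $X$ and a class $\alpha\in\Br(X)$ we write $\cD(X,\alpha)$ for the bounded derived category of $\alpha$-twisted coherent sheaves. A \emph{twisted equivalence} is an exact $\bC$-linear equivalence
\[
 \Phi\colon \cD(X,\alpha)\isomto\cD(Y,\beta).
\]
It has a Fourier--Mukai kernel \cite{CS}, and the Mukai vector of this kernel gives an isomorphism $\Phi^\rH\colon\rH(X,\bQ)\isomto\rH(Y,\bQ)$ of total cohomology groups (see \S~\ref{subsec:FM}). In general $\Phi^\rH$ is neither graded nor multiplicative.

The \emph{LLV Lie algebra} $\fg(X)\subset\End(\rH(X,\bQ))$ of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Verbitsky} is generated by the $\fsl_2$-triples of those classes in $\rH^2(X,\bQ)$ for which hard Lefschetz holds. In the absence of Brauer classes, the following is known.

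\begin{theorem}[Taelman \cite{Taelman}, Abuaf \cite{Abuaf}]\label{thm:untwisted}
Let $\Phi$ be an untwisted derived equivalence between holomorphic symplectic varieties $X$ and $Y$. Then $\Phi^\rH$ conjugates $\fg(X)$ onto $\fg(Y)$. Moreover, the rational homological motives of $X$ and $Y$ are isomorphic as algebra objects.\qed
\end{theorem}

The first assertion is Taelman's. The second is Abuaf's, and was preceded by results of Taelman, of Leijnse \cite{Leijnse}, and of Maulik, Shen and Yin \cite{MSY}.

Many of the equivalences that arise in hyperk\"ahler geometry are twisted, since their kernels are universal families on moduli spaces that are not fine, or projectively hyperholomorphic bundles; see for instance \cite{ADM,Markman,MSYZ,HartliebShah}. For the study of twisted atomic sheaves, Bottini, Macr\`i and Stellari \cite{BMS} single out as a fundamental open question whether the LLV Lie algebra is invariant under such equivalences. Earlier, Fu and Vial \cite{FuVial} asked whether twisted derived equivalent hyperk\"ahler varieties have isomorphic Chow motives as algebra objects, and in particular isomorphic graded cohomology algebras.

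In this paper we answer the first question, and the second one modulo homological equivalence. We make no assumption on the deformation type or on the Brauer classes.

\subsection{The LLV Lie algebra and twisted equivalences}

\begin{bigthm}[\S~\ref{subsec:LLV}]\label{bigthm:LLV}
Let $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ be a twisted equivalence, with $X$ holomorphic symplectic. Then $Y$ is holomorphic symplectic, and
\[
 \Phi^\rH\,\fg(X)\,(\Phi^\rH)^{-1}=\fg(Y).
\]
\end{bigthm}

For hyperk\"ahler $X$, let $\widetilde\rH(X,\bQ)$ be the orthogonal sum of $\rH^2(X,\bQ(1))$, with its Beauville--Bogomolov form, and a hyperbolic plane of type $(0,0)$. One has $\fg(X)=\fso(\widetilde\rH(X,\bQ))$ by \cite{LL,Verbitsky}. Following Beckmann \cite{Beckmann}, we call an object $E$ of $\cD(X,\alpha)$ \emph{atomic} if its Mukai vector has the same annihilator in $\fg(X)$ as some non-zero element of $\widetilde\rH(X,\bQ)$.

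\begin{bigthm}[\S~\ref{subsec:LLV}]\label{bigthm:HK}
Let $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ be a twisted equivalence, with $X$ hyperk\"ahler. Then $Y$ is hyperk\"ahler, and the isomorphism $\fg(X)\isomto\fg(Y)$ is induced by a Hodge similitude $\widetilde\rH(X,\bQ)\isomto\widetilde\rH(Y,\bQ)$. In particular, $\Phi$ takes atomic objects to atomic objects.
\end{bigthm}

\subsection{Polyvector fields and holomorphic two-forms}
These results rest on two theorems about arbitrary varieties. The space
\[
 \HT^k(X):=\bigoplus_{p+q=k}\rH^q(X,\wedge^pT_X)
\]
acts on $\rH(X,\bC)$ by contraction. We write $\cC^k(X)\subset\End(\rH(X,\bC))$ for its image.

\begin{bigthm}[\S~\ref{subsec:transport}]\label{bigthm:transport}
For every twisted equivalence $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ and every $k$ we have $\Phi^\rH\,\cC^k(X)\,(\Phi^\rH)^{-1}=\cC^k(Y)$.
\end{bigthm}

The untwisted case follows from work of Calaque, Rossi and Van den Bergh \cite{CRV} and of Macr\`i and Stellari \cite{MS}. We reduce the general case to a trace formula for the kernel. This formula is linear in the traces of the powers of the Atiyah class. The traces of a twisted complex are rational linear combinations of those of untwisted complexes, by interpolation in the tensor powers of a twisted vector bundle. The formula therefore needs to be checked on untwisted complexes only.

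\begin{bigthm}[\S~\ref{subsec:two-forms}]\label{bigthm:two-forms}
If $\cD(X,\alpha)$ and $\cD(Y,\beta)$ are equivalent, then $h^{2,0}(X)=h^{2,0}(Y)$.
\end{bigthm}

The untwisted case is due to Abuaf \cite{Abuaf}. Our deduction of Theorem~\ref{bigthm:two-forms} from Theorem~\ref{bigthm:transport} is a shortened form of his argument.

\subsection{Motives}
As in \cite{Abuaf}, we say that $X$ is \emph{stably symplectic} if $X\times Z$ is holomorphic symplectic for some variety $Z$. If the canonical bundle $K_X$ has finite order $m$, it defines a connected cyclic \'etale cover of degree $m$, the \emph{canonical cover} of $X$.

\begin{bigthm}[\S~\ref{subsec:motives}]\label{bigthm:motives}
Let $X$ be a variety with torsion canonical bundle and stably symplectic canonical cover. If $\cD(X,\alpha)$ and $\cD(Y,\beta)$ are equivalent, then the rational homological motives of $X$ and $Y$ are isomorphic as algebra objects. In particular, there is an isomorphism of graded algebras $\rH(X,\bQ)\cong\rH(Y,\bQ)$ that respects the Hodge structures.
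\end{bigthm}

For non-trivial $K_X$ this extends what is known even when $\alpha$ and $\beta$ are trivial, and gives further cases of the homological form of Orlov's conjecture \cite{Orlov}. It applies for example to Enriques manifolds, for which Leijnse \cite{Leijnse} proved that untwisted equivalences preserve the rational Hodge structures.

\begin{bigthm}[\S~\ref{subsec:lefschetz}]\label{bigthm:lefschetz}
Let $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ be a twisted equivalence, with $X$ holomorphic symplectic. If the kernel of $\Phi$ has non-zero rank, then $X$ and $Y$ satisfy the Lefschetz standard conjecture.
\end{bigthm}

The idea that a kernel of non-zero rank gives a degree-reversing correspondence, and hence the Lefschetz standard conjecture, is due to Markman \cite{Markman} in the hyperk\"ahler case.

\begin{remark}
We do not prove that $X$ and $Y$ have isomorphic Chow motives in Theorem~\ref{bigthm:motives}, so that part of the question of Fu and Vial is not settled here. Nor do we claim that our isomorphism respects the integration maps on top cohomology.
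\end{remark}

\begin{remark}
Our Mukai vectors are algebraic classes, and are defined also when $\alpha$ has no $B$-field lift. When it has one, they differ from those of Huybrechts and Stellari \cite{HS} by the exponential of a class in $\rH^2(X,\bQ)$. Multiplication by such an exponential normalizes $\fg(X)$, so Theorem~\ref{bigthm:LLV} holds with either convention.
\end{remark}

\section{Characteristic classes of twisted complexes}

In this section we define $\Phi^\rH$ and prove the interpolation lemma needed for Theorem~\ref{bigthm:transport}.

\subsection{Twists}\label{subsec:twists}
We use the analytic topology. This does no harm, by GAGA for modules over an Azumaya algebra. Represent a Brauer class on a variety $Z$ by a $\mathrm{PGL}_r$-bundle, and lift its transition functions on a good cover $(U_i)$ to $\mathrm{SL}_r$. This gives a cocycle $\gamma=(\gamma_{ijk})$ of \emph{constant} roots of unity, together with a $\gamma$-twisted vector bundle of rank $r$. By a \emph{twist} we mean a cocycle of roots of unity that admits a non-zero twisted vector bundle. Twists can be multiplied, inverted and pulled back. From now on all Brauer classes are represented by twists.

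On the open sets $U_i\times U_i$ the cocycle $\gamma^{-1}\boxtimes\gamma$ is identically $1$. Hence, near the diagonal of $Z\times Z$, twisted sheaves are ordinary sheaves. A complex supported on the diagonal may thus be regarded as an object of $\cD(Z\times Z,\gamma^{-1}\boxtimes\gamma)$, and this does not change the morphisms between such complexes. The sheaf $\cO_\Delta$ becomes the kernel of the identity of $\cD(Z,\gamma)$, and its self-extensions form the usual Hochschild cohomology $\HH^\bullet(Z)$.

\subsection{Traces of powers of the Atiyah class}
The first infinitesimal neighbourhood of the diagonal defines the universal Atiyah class $\At\colon\cO_\Delta\to\Delta_\ast\Omega_Z[1]$. Applying these kernels to $E\in\cD(Z,\gamma)$ gives a morphism $\at_E\colon E\to E\otimes\Omega_Z[1]$. Let $\at_E^k\colon E\to E\otimes\Omega_Z^{\otimes k}[k]$ be its $k$-th iterate, and put
\[
 t(E):=\big(\tr\at_E^k\big)_k\ \in\ T(Z):=\bigoplus_{k=0}^{\dim Z}\rH^k(Z,\Omega_Z^{\otimes k}).
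\]
Note that these classes take values in tensor powers. Passing to exterior powers, we set
\[
 \ch(E):=\tr\exp(\at_E),\qquad v(E):=\ch(E)\sqrt{\td_Z}.
\]
We identify $\rH^q(Z,\Omega^p_Z)$ with $\rH^{p,q}(Z)$, using the powers of $\pm2\pi i$ for which $\ch$ is the usual Chern character on untwisted complexes.

Every $E$ is represented by a bounded complex of twisted vector bundles $E^j$. The Atiyah class respects the filtration by stupid truncations, so $t(E)=\sum_j(-1)^jt(E^j)$. A twisted vector bundle $E$ has a Hermitian metric, because $|\gamma_{ijk}|=1$. The curvature $R_E$ of its Chern connection represents $\at_E$, up to a universal sign. In particular, $\ch$ is compatible with pull-backs, tensor products and duals.

\begin{lemma}\label{lemma:interpolation}
For every $E\in\cD(Z,\gamma)$ there are untwisted complexes $E_j$ and rational numbers $c_j$ such that $t(E)=\sum_jc_j\,t(E_j)$.
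\end{lemma}

\begin{proof}
We may assume that $E$ is a vector bundle. If $F$ is another twisted vector bundle, for any twist, then $R_{E\otimes F}=R_E\otimes1+1\otimes R_F$. Expanding the $k$-th power and taking traces gives
\[
 t_k(E\otimes F)=\sum_{i+j=k}\mathrm{sh}_{ij}\big(t_i(E),t_j(F)\big),
\]
where $\mathrm{sh}_{ij}$ is cup product followed by a signed sum over the $(i,j)$-shuffles of the tensor factors. The term with $j=0$ is $t_k(E)$ multiplied by the rank of $F$.

Choose a $\gamma$-twisted vector bundle $V$ of rank $r>0$. By the above there is a unipotent endomorphism $S$ of $T(Z)$ such that
\[
 t\big(E\otimes(V^\vee)^{\otimes m}\big)=r^m\,S^m\,t(E)\qquad\text{for all }m\geq0.
\]
As $S-1$ raises degrees, $S^m$ is a polynomial in $m$ of degree at most $\dim Z$. Choose $N>0$ with $\gamma^N=1$, and put $m_j=1+jN$ for $0\leq j\leq\dim Z$. By Lagrange interpolation, $S^0$ is a rational linear combination of the $S^{m_j}$. The bundles $E_j=E\otimes(V^\vee)^{\otimes m_j}$ are untwisted, and the lemma follows.
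\end{proof}

\begin{corollary}\label{cor:algebraic}
The class $v(E)$ is a rational linear combination of classes of algebraic cycles.\qed
\end{corollary}

\subsection{The action on cohomology}\label{subsec:FM}
Let $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ be a twisted equivalence. By \cite[Thm.~1.1]{CS} it has a kernel $\cP\in\cD(X\times Y,\alpha^{-1}\boxtimes\beta)$, which is unique up to isomorphism. We define
\[
 \Phi^\rH(x):=\pr_{Y\ast}\big(v(\cP)\cdot\pr_X^\ast x\big).
\]
On the even cohomology $\rH^\ev$ we use the Mukai pairing $\langle x,y\rangle=\int x^\vee y$, where $x^\vee=(-1)^kx$ for $x$ of degree $2k$.

\begin{proposition}\label{prop:FM}
For every twisted equivalence $\Phi$ the following hold.
\begin{enumerate}
\item $\Phi^\rH$ is an isomorphism, and $\Phi^\rH(v(E))=v(\Phi(E))$ for all $E$.
\item $\Phi^\rH$ and its inverse are induced by algebraic cycles with rational coefficients. In particular, they preserve the grading of $\bigoplus\rH^{p,q}$ by $q-p$.
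\item $\dim X=\dim Y$, and $\cP\otimes\pr_X^\ast K_X\cong\cP\otimes\pr_Y^\ast K_Y$. The line bundles $K_X$ and $K_Y$ have the same order.
\item If $K_X$ is trivial, then $\Phi^\rH$ preserves the Mukai pairing.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\colon Z'\to Z$ be a morphism of varieties, $\gamma$ a twist on $Z$, and $E$ an object of $\cD(Z',f^\ast\gamma)$. Choose a non-zero $\gamma$-twisted vector bundle $V$. Apply Grothendieck--Riemann--Roch to the untwisted complex $E\otimes f^\ast V^\vee$, and divide by $\ch(V^\vee)$. This gives
\[
 \ch(f_\ast E)\td_Z=f_\ast\big(\ch(E)\td_{Z'}\big).
\]
As in the untwisted case \cite[\S~5.2]{Huybrechts}, it follows that $v$ takes convolution of kernels to composition of correspondences, and $\cO_\Delta$ to the class of the diagonal. With Corollary~\ref{cor:algebraic} this proves (1) and (2).

The two adjoints of $\Phi$ have kernels $\cP^\vee\otimes\pr_X^\ast K_X[\dim X]$ and $\cP^\vee\otimes\pr_Y^\ast K_Y[\dim Y]$. Both are inverse to $\Phi$, so these kernels are isomorphic. This gives the first two claims of (3). If $K_X^m$ is trivial, then $\cP\cong\cP\otimes\pr_Y^\ast K_Y^m$, and convolution with the inverse kernel shows that $K_Y^m$ is trivial. The converse holds by symmetry.

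If $K_X$ is trivial and $n=\dim X$, then $\td^\vee=\td$ on $X\times Y$. The inverse kernel thus has Mukai vector $(-1)^nv(\cP)^\vee$. Hence both $\langle\Phi^\rH x,y\rangle$ and $\langle x,(\Phi^\rH)^{-1}y\rangle$ equal $(-1)^n\int v(\cP)^\vee\cdot\pr_X^\ast x^\vee\cdot\pr_Y^\ast y$, which proves (4).
\end{proof}

\section{Contraction operators}

In this section we prove Theorem~\ref{bigthm:transport}.

\subsection{The algebra of contractions}
For $u\in\rH^q(Z,\wedge^pT_Z)$ we denote by $\iota_u$ the contraction with $u$. It is an endomorphism of $\rH(Z,\bC)$ of bidegree $(-p,q)$. On Dolbeault forms it is locally a sum of operators $\phi\wedge\iota_{\xi_1}\cdots\iota_{\xi_p}$, with $\phi$ a form of type $(0,q)$ and the $\xi_j$ holomorphic vector fields. The sum $\cC(Z)$ of the spaces $\cC^k(Z)$ is a bigraded subalgebra of $\End(\rH(Z,\bC))$. Its elements of bidegree $(0,q)$ are the cup products with classes in $\rH^{0,q}(Z)$. We write $e_x$ for cup product with a class $x$.

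\begin{lemma}\label{lemma:local}
Let $u\in\rH^q(Z,\wedge^pT_Z)$.
\begin{enumerate}
\item For $\lambda\in\rH^{1,1}(Z)$ we have $[e_\lambda,\iota_u]\in\cC^{p+q}(Z)$. Hence multiplication by $\exp(\lambda)$ normalizes each $\cC^k(Z)$.
\item For $\tau\in\rH^{2,0}(Z)$ we have $(\ad e_\tau)^p(\iota_u)=\pm p!\,e_x$, where $x$ is the image of $u$ under the map $\wedge^pT_Z\to\Omega_Z^p$ defined by $\tau$.
\item For every variety $Y$ and all $z\in\rH^\ev(Z\times Y,\bC)$ and $x\in\rH(Z,\bC)$ we have
\[
 \pr_{Y\ast}\big((\iota_{u\otimes1}z)\cdot\pr_Z^\ast x\big)
 =(-1)^p\,\pr_{Y\ast}\big(z\cdot\pr_Z^\ast\iota_ux\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All three are checked on forms. The graded commutator of multiplication by a $(1,0)$-form with contraction by a $p$-vector is contraction by a $(p-1)$-vector, which gives (1). For a vector field $\xi$ the operator $[e_\tau,\iota_\xi]$ is multiplication by $-\iota_\xi\tau$, and so commutes with $e_\tau$. Now (2) follows from the Leibniz rule for $\ad e_\tau$.

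For (3), note that $\iota_\xi$ is an odd derivation, and that forms in its image have no component of top degree along $Z$. It is therefore graded skew for the fibre integral of a product. Multiplication by $\phi$ is graded symmetric. Since all these operators graded commute, the formula follows.
\end{proof}

\subsection{A trace formula}
The morphism $\exp(\At)\colon\cO_\Delta\to\bigoplus_p\Delta_\ast\Omega_Z^p[p]$ is adjoint to the Hochschild--Kostant--Rosenberg isomorphism
\begin{equation}\label{eq:HKR}
 \Delta^\ast\cO_\Delta\isomto\bigoplus_p\Omega^p_Z[p],
\end{equation}
see \cite[\S~4]{Caldararu} or \cite{BF}. Contracting $\exp(\At)$ with polyvector fields therefore gives an isomorphism $I\colon\HT^k(Z)\isomto\HH^k(Z)$. For $u\in\HT^k(Z)$ let $\hat u\in\HT^k(Z)$ be the contraction of $u$ by $\sqrt{\td_Z}$. The map $u\mapsto\hat u$ is bijective.

\begin{theorem}[{\cite[Thm.~1.4]{CRV}}]\label{thm:CRV}
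Identify the Hochschild homology $\rH^\bullet(Z,\Delta^\ast\cO_\Delta)$ with $\rH(Z,\bC)$ by means of \eqref{eq:HKR} followed by multiplication by $\sqrt{\td_Z}$. Then the action of $I(\hat u)$ on Hochschild homology is $\iota_u$.\qed
\end{theorem}

We use the sign conventions of \cite{CRV}. The spaces $\cC^k(Z)$ do not depend on these.

Let $E\in\cD(Z,\gamma)$ and $u\in\HT^k(Z)$. By \S~\ref{subsec:twists} we may apply $I(\hat u)\colon\cO_\Delta\to\cO_\Delta[k]$ to $E$. We obtain a class $u_E\in\Ext^k(E,E)$, which by construction is the contraction of $\exp(\at_E)$ with $\hat u$.

\begin{proposition}\label{prop:trace}
For all $E\in\cD(Z,\gamma)$ and $u\in\HT^k(Z)$ we have
\[
 \sqrt{\td_Z}\cdot\tr\big(\exp(\at_E)\circ u_E\big)=\iota_u\,v(E).
\]
\end{proposition}

\begin{proof}
For untwisted $E$ this is known (compare \cite[\S~6]{BF} and \cite{Huang}), and we recall why. Put $f=I(\hat u)$, and let $\eta\colon\cO_\Delta\to\Delta_\ast\Delta^\ast\cO_\Delta$ be the unit of adjunction. Naturality gives $\eta\circ f=\Delta_\ast\Delta^\ast f\circ\eta$. Applying these morphisms of kernels to $E$ and taking traces, we get
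\[
 \tr(\eta_E\circ u_E)=(\Delta^\ast f)(\tr\eta_E)\quad\text{in }\rH^\bullet(Z,\Delta^\ast\cO_\Delta).
\]
Under \eqref{eq:HKR} the morphism $\eta_E$ becomes $\exp(\at_E)$, and $\Delta^\ast f$ is the action of $f$ on Hochschild homology. So the formula follows from Theorem~\ref{thm:CRV}.

Now fix $u$, and let $E$ and $\gamma$ be arbitrary. The morphism $\exp(\at_E)\circ u_E$ is a finite sum of terms $(\id_E\otimes c)\circ\at_E^m$, where the morphisms $c\colon\Omega_Z^{\otimes m}[m]\to\Omega_Z^j[j+k]$ depend only on $u$. The trace of such a term is $c\circ\tr(\at_E^m)$. Hence the left-hand side is the value at $t(E)$ of a linear map $T(Z)\to\rH(Z,\bC)$ that is independent of $E$ and $\gamma$. The same is true of the right-hand side. The two linear maps agree on $t(E)$ for all untwisted $E$, so by Lemma~\ref{lemma:interpolation} they agree on $t(E)$ for all $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{bigthm:transport}}\label{subsec:transport}
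Let $\cP$ be the kernel of $\Phi$.

\begin{lemma}\label{lemma:bijective}
The maps $\HT^k(X)\to\Ext^k(\cP,\cP)$, $u\mapsto(u\otimes1)_\cP$ and $\HT^k(Y)\to\Ext^k(\cP,\cP)$, $u'\mapsto(1\otimes u')_\cP$ are bijective.
\end{lemma}

\begin{proof}
Forms of positive degree along $X$ contract to zero with polyvectors tangent to $Y$. Hence the Todd correction of $1\otimes u'$ is $1\otimes\hat u'$, and its contraction with $\exp(\At_{X\times Y})$ involves only the $\Omega_Y$-component of $\At_{X\times Y}$. This component is $\id_{\cO_{\Delta_X}}\boxtimes\At_Y$. It follows that $(1\otimes u')_\cP$ is the image of $I(\hat u')$ under the functor
\[
 \cD(Y\times Y,\beta^{-1}\boxtimes\beta)\longrightarrow\cD(X\times Y,\alpha^{-1}\boxtimes\beta)
\]
given by convolution with $\cP$. This functor takes $\cO_\Delta$ to $\cP$. It is an equivalence, with inverse given by convolution with the kernel of $\Phi^{-1}$. So the second map is bijective. For the first, apply the same argument to the transpose of $\cP$, which is again an invertible kernel.
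\end{proof}

\begin{proof}[Proof of Theorem~\ref{bigthm:transport}]
By Lemma~\ref{lemma:bijective}, the relation $(u\otimes1)_\cP=(1\otimes u')_\cP$ defines a bijection between $\HT^k(X)$ and $\HT^k(Y)$. For such a pair, Proposition~\ref{prop:trace} gives
\[
 \iota_{u\otimes1}\,v(\cP)=\iota_{1\otimes u'}\,v(\cP).
\]
Let $u^t$ be obtained from $u$ by multiplying its component in $\rH^q(X,\wedge^pT_X)$ by $(-1)^p$. Using Lemma~\ref{lemma:local}(3) we find, for all $x\in\rH(X,\bC)$,
\[
 \iota_{u'}\Phi^\rH(x)
 =\pr_{Y\ast}\big(\iota_{1\otimes u'}v(\cP)\cdot\pr_X^\ast x\big)
 =\pr_{Y\ast}\big(\iota_{u\otimes1}v(\cP)\cdot\pr_X^\ast x\big)
 =\Phi^\rH(\iota_{u^t}x).
\]
Since $u^t$ and $u'$ run over all of $\HT^k(X)$ and $\HT^k(Y)$, the theorem follows.
\end{proof}

\section{Holomorphic two-forms and the LLV Lie algebra}

In this section we prove Theorems~\ref{bigthm:two-forms}, \ref{bigthm:LLV} and~\ref{bigthm:HK}, in that order. The idea of evaluating contraction operators at $\exp(i\omega)$ and comparing them with their complex conjugates is Abuaf's, as is the argument for Corollary~\ref{cor:rank}; see \cite{Abuaf}.

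\subsection{A vanishing criterion}
For an endomorphism $D$ of $\rH(X,\bC)$ we write $\bar D$ for its complex conjugate, so that $\bar D(x)=\overline{D(\bar x)}$.

\begin{proposition}\label{prop:vanishing}
Let $\omega$ be an ample class on a variety $X$ of dimension $n\geq2$. If $D\in\cC^2(X)$ commutes with $\bar D$ and annihilates $\exp(i\omega)$, then $D$ vanishes on $\rH^\ev(X,\bC)$.
\end{proposition}

\begin{proof}
We restrict all operators to $\rH^\ev(X,\bC)$. Let $(L,h,\Lambda)$ be the Lefschetz triple of $\omega$, with $[L,\Lambda]=h$. Write $D=D_2+D_0+D_{-2}$, where the summands have bidegrees $(0,2)$, $(-1,1)$ and $(-2,0)$. By Lemma~\ref{lemma:local}(3), with $Y$ a point, $D_{\pm2}$ is symmetric and $D_0$ is skew for the Poincar\'e pairing. Hence $D$ is skew for the Mukai pairing.

For $z\in\bC$ the operator $e^{-zL}De^{zL}$ lies in $\cC^2(X)$, by Lemma~\ref{lemma:local}(1). Its component of bidegree $(0,2)$ is
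\begin{equation}\label{eq:theta}
 D_2-z[L,D_0]+\tfrac12z^2[L,[L,D_{-2}]],
\end{equation}
and is cup product with a class $\theta_z\in\rH^{0,2}(X)$. The other components annihilate $1$, so $D(\exp(z\omega))=\theta_z\exp(z\omega)$. By assumption $\theta_i=0$.

We first show that $\theta:=\theta_{-i}$ vanishes too. Put $\epsilon=\exp(i\omega)$. Then $D\bar\epsilon=\theta\bar\epsilon$ and $\bar D\epsilon=\bar\theta\epsilon$, so
\[
 0=\langle\bar DD\epsilon,\bar\epsilon\rangle
 =\langle D\bar D\epsilon,\bar\epsilon\rangle
 =-\langle\bar\theta\epsilon,\theta\bar\epsilon\rangle
 =\frac{(-2i)^{n-2}}{(n-2)!}\int_X\theta\,\bar\theta\,\omega^{n-2}.
\]
The Hodge--Riemann relations give $\theta=0$.

Thus \eqref{eq:theta} vanishes at $z=\pm i$, which means that $[L,D_0]=0$ and $D_2=\frac12[L,[L,D_{-2}]]$. Consider the adjoint action of $\fsl_2$. The element $D_0$ has weight $0$ and is killed by $\ad L$, so it is invariant. The element $D_{-2}$ has weight $-2$ and is killed by $(\ad L)^3$, so $[\Lambda,D_{-2}]=0$. It follows that $[\Lambda,D_2]=[L,D_{-2}]$, and therefore $[L-\Lambda,D]=0$. So $D$ commutes with $w:=\exp\big(\frac\pi2(L-\Lambda)\big)$.

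For $x$ primitive of degree $n-m$ we have $w(L^jx/j!)=(-1)^jL^{m-j}x/(m-j)!$. Let $C$ act as $i^{p-q}$ on $\rH^{p,q}(X)$. By the Hodge--Riemann relations, $(x,y):=\langle Cx,w\bar y\rangle$ is a positive definite Hermitian form on $\rH^\ev(X,\bC)$. As $D$ anticommutes with $C$, commutes with $w$, and is skew for the Mukai pairing, we have
\[
 (Dx,y)=\langle Cx,wD\bar y\rangle=(x,\bar Dy).
\]
Hence $D$ commutes with its adjoint. Since it is nilpotent, it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{bigthm:two-forms}}\label{subsec:two-forms}
Let $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ be a twisted equivalence, and let $\omega$ be an ample class on $X$. Let $G\colon\rH(X,\bC)\to\rH(Y,\bC)$ be given by $G(x)=\Phi^\rH(\exp(i\omega)x)$. For $y\in\rH^{0,k}(Y)$ the operator $G^{-1}e_yG$ lies in $\cC^k(X)$, by Theorem~\ref{bigthm:transport} and Lemma~\ref{lemma:local}(1). An element of $\cC^k(X)$ acts on $\rH^{0,\bullet}(X)$ as multiplication by its value at $1$, which lies in $\rH^{0,k}(X)$. Therefore
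\[
 \Theta\colon\rH^{0,\bullet}(Y)\longrightarrow\rH^{0,\bullet}(X),\qquad y\mapsto G^{-1}\big(y\cdot G(1)\big)
\]
is a homomorphism of graded algebras. Theorem~\ref{bigthm:two-forms} follows from the next proposition.

\begin{proposition}\label{prop:Theta}
The map $\Theta$ is bijective in degree two.
\end{proposition}

\begin{proof}
We may assume $\dim X\geq2$. Let $y\in\rH^{0,2}(Y)$ with $\Theta(y)=0$, and put $D=(\Phi^\rH)^{-1}e_y\Phi^\rH\in\cC^2(X)$. Then $D$ annihilates $\exp(i\omega)$. It commutes with $\bar D$, because $\Phi^\rH$ is real and $e_y$ commutes with $e_{\bar y}$. By Proposition~\ref{prop:vanishing} the operator $e_y$ vanishes on $\rH^\ev(Y,\bC)$, so $y=0$. This gives $h^{0,2}(Y)\leq h^{0,2}(X)$. The same argument for $\Phi^{-1}$ gives equality.
\end{proof}

\begin{corollary}\label{cor:rank}
Assume that $X$ is holomorphic symplectic. Then so is $Y$, and for some integer $m$ the class $\Phi^\rH(\exp(m\omega))$ has a non-zero component in degree zero.
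\end{corollary}

\begin{proof}
Let $\dim X=2d$, let $\sigma$ be a symplectic form, and choose $y\in\rH^{0,2}(Y)$ with $\Theta(y)=\bar\sigma$. Then $\Theta(y^d)=\bar\sigma^d\neq0$. So $\bar y^d$ is a non-zero section of $K_Y$. This bundle is trivial by Proposition~\ref{prop:FM}(3), hence $\bar y$ is nowhere degenerate.

We also see that $y^d\cdot\Phi^\rH(\exp(i\omega))\neq0$. The second factor is a sum of classes of type $(p,p)$, and $y^d$ annihilates those with $p>0$. So the degree zero component of $\Phi^\rH(\exp(z\omega))$, which is a polynomial in $z$, does not vanish at $i$. It therefore does not vanish at all integers.
\end{proof}

\subsection{Proofs of Theorems~\ref{bigthm:LLV} and~\ref{bigthm:HK}}\label{subsec:LLV}
We use the following two results of Taelman. Let $h'$ be the operator that acts as $q-p$ on $\rH^{p,q}$.

\begin{theorem}[{\cite[\S~2.4]{Taelman}}]\label{thm:Taelman}
Let $X$ be a variety of dimension $2d$ with a holomorphic symplectic form $\sigma$, and let $\check\sigma\in\cC^2(X)$ be contraction with the dual bivector.
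\begin{enumerate}
\item If $h_p$ acts as $p-d$ on $\rH^{p,q}(X)$, then $(e_\sigma,h_p,\check\sigma)$ is an $\fsl_2$-triple.
\item The Lie algebra $\fg(X)\otimes\bC$ is generated by the $\fsl_2$-triples $(D,h',D^-)$ in $\End(\rH(X,\bC))$ with $D\in\cC^2(X)$.\qed
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{bigthm:LLV}]
By Corollary~\ref{cor:rank} the variety $Y$ is holomorphic symplectic. The map $\Phi^\rH$ intertwines the operators $h'$ by Proposition~\ref{prop:FM}(2), and it conjugates $\cC^2(X)$ onto $\cC^2(Y)$ by Theorem~\ref{bigthm:transport}. By Theorem~\ref{thm:Taelman}(2) it conjugates $\fg(X)\otimes\bC$ onto $\fg(Y)\otimes\bC$. Since $\Phi^\rH$ is rational, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bigthm:HK}]
Let $\dim X=2d$. By Corollary~\ref{cor:rank} the variety $Y$ has a symplectic form $\sigma'$, and there is an $m$ such that $y=\Phi^\rH(\exp(m\omega))$ is a unit in $\rH(Y,\bQ)$. By Theorem~\ref{bigthm:transport} and Lemma~\ref{lemma:local}(1),
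\[
 h^{0,k}(Y)\leq\dim\cC^k(Y)\,y=\dim\cC^k(X)\exp(m\omega)=h^{0,k}(X).
\]
So the algebra of holomorphic forms on $Y$ is generated by $\sigma'$. A holomorphic symplectic variety with this property is simply connected, and hence hyperk\"ahler, by \cite[Appendix~A]{HNW}.

Let $\SH(X)\subset\rH(X,\bQ)$ be the subalgebra generated by $\rH^2(X,\bQ)$. It is an irreducible $\fg(X)$-module, isomorphic to the harmonic part $S_{[d]}\widetilde\rH(X,\bQ)$ of $\Sym^d\widetilde\rH(X,\bQ)$; see \cite{Verbitsky} and \cite[\S~3.2]{Taelman}. Its complexification is thus generated as a module by $\rH^{2d,0}(X)$. This line is an eigenspace of $h'$, so Theorem~\ref{bigthm:LLV} gives $\Phi^\rH(\SH(X))=\SH(Y)$.

By \cite[\S~4.1]{Taelman}, an isomorphism $S_{[d]}V_1\isomto S_{[d]}V_2$ that conjugates $\fso(V_1)$ onto $\fso(V_2)$ is a scalar multiple of the map induced by a similitude $V_1\isomto V_2$. We obtain a similitude $\varphi\colon\widetilde\rH(X,\bQ)\isomto\widetilde\rH(Y,\bQ)$ inducing the isomorphism $\fg(X)\isomto\fg(Y)$. It respects the Hodge structures, as these are given by the eigenspaces of $h'$. Finally, if $v(E)$ has the same annihilator as $\tilde v\in\widetilde\rH(X,\bQ)$, then $v(\Phi(E))=\Phi^\rH(v(E))$ has the same annihilator as $\varphi(\tilde v)$.
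\end{proof}

\section{Gradings and cup products}

In this section we prove Theorems~\ref{bigthm:motives} and~\ref{bigthm:lefschetz}.

\subsection{The filtration by degree}
In this paragraph and the next, $X$ and $Y$ are holomorphic symplectic varieties of dimension $n=2d>0$, and $\sigma$ is a symplectic form on $X$.

\begin{definition}
A map $F\colon\rH(X,\bQ)\to\rH(Y,\bQ)$ is a \emph{normalization} of a twisted equivalence $\Phi$ if
\[
 F(x)=c\,\exp(-b)\,\Phi^\rH(\exp(a)\,x)
\]
for some $c\in\bQ^\times$, $a\in\NS(X)_\bQ$ and $b\in\NS(Y)_\bQ$.
\end{definition}

Such an $F$ preserves $q-p$, conjugates $\cC^k(X)$ onto $\cC^k(Y)$, and multiplies the Mukai pairing by $c^2$. Both $F$ and $F^{-1}$ are induced by algebraic cycles, and $F^{-1}$ is a normalization of $\Phi^{-1}$.

\begin{proposition}\label{prop:filtration}
Let $F$ be a normalization of a twisted equivalence.
\begin{enumerate}
\item If $F(1)\in1+\rH^{\geq4}(Y)$, then $F(\rH^{\leq k}(X))=\rH^{\leq k}(Y)$ for all $k$.
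\item If $F(\pt)\in1+\rH^{\geq4}(Y)$, then $F(\rH^{\geq2n-k}(X))=\rH^{\leq k}(Y)$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the two cases together. Put
\[
 (x,D,S)=\big(1,\ \check\sigma,\ \rH^{0,n-2}(X)\big)
 \quad\text{or}\quad
 (x,D,S)=\big(\pt,\ e_{\bar\sigma},\ \rH^{2,n}(X)\big),
\]
respectively. Since $K_X$ is trivial, in both cases $S=\cC^{n-2}(X)\,x$ and $\dim S=h^{0,2}(X)$. (In the second case, note that $\pt$ is a multiple of $\sigma^d\bar\sigma^d$.) We also have $D(\sigma^d)\in\bar S$, and $\langle S,\bar S\rangle=0$ for degree reasons.

Write $y=F(x)=1+y_2+y_3+\cdots$, with $y_p$ rational of type $(p,p)$. The space $F(S)=\cC^{n-2}(Y)\,y$ contains $\rH^{0,n-2}(Y)\,y$. By Theorem~\ref{bigthm:two-forms} these spaces have the same dimension, so they are equal. For $s,s'\in\rH^{0,n-2}(Y)$ it follows that
\[
 0=\langle sy,\bar s'y\rangle=\pm2\int_Ys\,\bar s'\,y_2.
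\]
By Serre duality $\bar s'y_2=0$. For $p\geq3$ we have $\bar s'y_p=0$ by type. Therefore
\[
 F(\bar S)=\rH^{n-2,0}(Y)\,y=\rH^{n-2,0}(Y).
\]

Write $FDF^{-1}=\iota_u$ with $u\in\HT^2(Y)$. The class $\Omega=F(\sigma^d)$ spans $\rH^{n,0}(Y)$, and we have just seen that $\iota_u\Omega$ has type $(n-2,0)$. Contraction with $\Omega$ maps the three summands of $\HT^2(Y)$ isomorphically onto $\rH^{n,2}(Y)$, $\rH^{n-1,1}(Y)$ and $\rH^{n-2,0}(Y)$. Hence $u$ is a holomorphic bivector. As $D^d\neq0$, the section $u^d$ of the trivial bundle $K_Y^{-1}$ is non-zero. So $u$ is the dual bivector of a symplectic form on $Y$.

Recall that if $(e,h,f)$ is an $\fsl_2$-triple, then the increasing filtration by the eigenvalues of $h$ depends only on $f$. The map $F$ takes the filtration attached in this way to $D$ onto the one attached to $\iota_u$. By Theorem~\ref{thm:Taelman}(1) the latter is the filtration by $p-d$. In the first case the former is also the filtration by $p-d$. In the second case it is the filtration by $d-q$, by complex conjugation. Since $F$ also preserves $q-p$, both assertions follow.
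\end{proof}

\subsection{The cup product}
The following argument is that of \cite{Abuaf}.

\begin{proposition}\label{prop:multiplicative}
In the situation of Proposition~\ref{prop:filtration}(1), the degree-preserving component $U$ of $F$ is an isomorphism of graded algebras.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:filtration} the map $U$ is bijective. It is rational, preserves Hodge types, and satisfies $U(1)=1$.

Let $T\in\cC(X)$ be bihomogeneous. Since $F$ respects the filtrations by degree, $UTU^{-1}$ is the component of $FTF^{-1}\in\cC(Y)$ of the same bidegree as $T$. So it lies in $\cC(Y)$. Taking $T=e_{\bar\sigma}$ and conjugating, we find $Ue_\sigma U^{-1}=e_\tau$ for some $\tau\in\rH^{2,0}(Y)$.

Let $x\in\rH^{p,q}(X)$. As $\sigma$ is nowhere degenerate, Lemma~\ref{lemma:local}(2) shows that $e_x=(\ad e_\sigma)^p(T)$ for some $T\in\cC(X)$ of bidegree $(-p,q)$. Then
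\[
 Ue_xU^{-1}=(\ad e_\tau)^p(UTU^{-1}).
\]
By the same lemma, this is cup product with a class on $Y$. Evaluating at $1$ shows that this class is $U(x)$. Hence $U(xx')=U(x)U(x')$ for all $x'$.
\end{proof}

\subsection{Canonical covers}
For untwisted equivalences the next result is due to Bridgeland and Maciocia \cite{BM}, and we adapt their proof.

\begin{proposition}\label{prop:cover}
Let $\Phi\colon\cD(X,\alpha)\isomto\cD(Y,\beta)$ be a twisted equivalence, with $K_X$ of finite order $m$. Let $\pi_X\colon\tilde X\to X$ and $\pi_Y\colon\tilde Y\to Y$ be the canonical covers. Then there is a twisted equivalence $\tilde\Phi\colon\cD(\tilde X,\pi_X^\ast\alpha)\isomto\cD(\tilde Y,\pi_Y^\ast\beta)$ with $\tilde\Phi^\rH\circ\pi_X^\ast=\pi_Y^\ast\circ\Phi^\rH$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:FM}(3), the line bundle $M=K_X\boxtimes K_Y^{-1}$ has order $m$ and satisfies $\cP\otimes M\cong\cP$. Let $\tau\colon W\to X\times Y$ be the cyclic cover defined by $M$. Since $\End(\cP)=\bC$, we have
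\[
 \End(\tau^\ast\cP)=\bigoplus_{j=0}^{m-1}\Hom(\cP,\cP\otimes M^j)\cong\bC[t]/(t^m-1).
\]
The deck group multiplies $t$ by the $m$-th roots of unity, so it permutes the $m$ minimal idempotents transitively. Let $\cQ$ be the summand of $\tau^\ast\cP$ defined by one of them. Then $(\tau_\ast\cQ)^{\oplus m}\cong\tau_\ast\tau^\ast\cP\cong\cP^{\oplus m}$, and hence $\tau_\ast\cQ\cong\cP$.

The variety $W$ is the quotient of $\tilde X\times\tilde Y$ by the diagonal subgroup of $\mu_m\times\mu_m$. Let $\tilde\cP$ be the pull-back of $\cQ$ to $\tilde X\times\tilde Y$, and let $\tilde\Phi$ be the functor with this kernel. The diagonal subgroup is complementary to each factor, so base change gives
\[
 (\pi_X\times\id)_\ast\tilde\cP\cong(\id\times\pi_Y)^\ast\cP,\qquad
 (\id\times\pi_Y)_\ast\tilde\cP\cong(\pi_X\times\id)^\ast\cP.
\]
Taking Mukai vectors in the first isomorphism gives $\tilde\Phi^\rH\circ\pi_X^\ast=\pi_Y^\ast\circ\Phi^\rH$. The second says that $\pi_{Y\ast}\circ\tilde\Phi\cong\Phi\circ\pi_{X\ast}$.

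It remains to show that $\tilde\Phi$ is an equivalence. Construct $\tilde\Psi$ in the same way from $\Psi=\Phi^{-1}$. Then $\pi_{X\ast}\circ\tilde\Psi\tilde\Phi\cong\pi_{X\ast}$. So $\tilde\Psi\tilde\Phi$ takes the skyscraper sheaf at any point to the skyscraper sheaf at a point in the same fibre of $\pi_X$. By the proof of \cite[Cor.~5.23]{Huybrechts}, which is local and hence unaffected by twists, its kernel is a twisted line bundle on the graph of a morphism $\tilde X\to\tilde X$. This morphism lies over $X$, so it is a deck transformation. Thus $\tilde\Psi\tilde\Phi$ is an equivalence. The same holds for $\tilde\Phi\tilde\Psi$, and therefore for $\tilde\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{bigthm:motives}}\label{subsec:motives}
We may assume $n=\dim X>0$. Let $\Phi$ be an equivalence, and let $\tilde\Phi$ be as in Proposition~\ref{prop:cover}. Choose $Z$ such that $X'=\tilde X\times Z$ is holomorphic symplectic, and put $Y'=\tilde Y\times Z$. The kernel $\tilde\cP\boxtimes\cO_{\Delta_Z}$ defines a twisted equivalence $\Phi'$ between $X'$ and $Y'$, with $\Phi'^\rH=\tilde\Phi^\rH\otimes\id$. By pull-back we regard $\rH(X,\bQ)$ and $\rH(Y,\bQ)$ as graded subalgebras of $\rH(X',\bQ)$ and $\rH(Y',\bQ)$. Then $\Phi'^\rH$ restricts to $\Phi^\rH$.

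Choose ample classes $\omega$ on $X$ and $\omega_Z$ on $Z$. The class $\omega+\omega_Z$ is ample on $X'$, and
\[
 \Phi'^\rH\big(\exp(m\omega+m\omega_Z)\big)=\Phi^\rH(\exp(m\omega))\cdot\exp(m\omega_Z).
\]
By Corollary~\ref{cor:rank} the variety $Y'$ is holomorphic symplectic, and there is an integer $m$ such that
\[
 \Phi^\rH(\exp(m\omega))\in r(1+b)+\rH^{\geq4}(Y,\bQ)
\]
with $r\in\bQ^\times$ and $b\in\NS(Y)_\bQ$. Consider the normalization
\[
 F'(x)=r^{-1}\exp(-b)\,\Phi'^\rH(\exp(m\omega)\,x)
\]
of $\Phi'$. It restricts to an isomorphism $F\colon\rH(X,\bQ)\isomto\rH(Y,\bQ)$, given by the same formula with $\Phi$ in place of $\Phi'$.

We have $F'(1)\in1+\rH^{\geq4}(Y')$, so Propositions~\ref{prop:filtration} and~\ref{prop:multiplicative} apply to $F'$. It follows that neither $F$ nor $F^{-1}$ raises degrees, and that their degree-preserving components are mutually inverse isomorphisms of graded algebras.

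By Proposition~\ref{prop:FM}(2), the maps $F$ and $F^{-1}$ are induced by algebraic cycles on $X\times Y$. Their degree-preserving components are induced by the parts of codimension $n$ of these cycles. An identity between correspondences holds modulo homological equivalence as soon as it holds on cohomology. So these two cycles define inverse isomorphisms of homological motives, compatible with the units and the multiplications.\qed

\subsection{Proof of Theorem~\ref{bigthm:lefschetz}}\label{subsec:lefschetz}
We may assume $n=\dim X>0$. By Corollary~\ref{cor:rank} the variety $Y$ is holomorphic symplectic. Let $r\neq0$ be the rank of the kernel $\cP$. The inverse kernel $\cP^\vee[n]$ also has rank $r$. Hence there are $a\in\NS(X)_\bQ$ and $b\in\NS(Y)_\bQ$ with
\[
 \Phi^\rH(\pt)\in r(1+b)+\rH^{\geq4}(Y),\qquad
 (\Phi^\rH)^{-1}(\pt)\in r(1+a)+\rH^{\geq4}(X).
\]
Put $F(x)=\exp(-b)\,\Phi^\rH(\exp(a)\,x)$. Proposition~\ref{prop:filtration}(2) applies to both $r^{-1}F$ and $r^{-1}F^{-1}$, and gives
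\[
 F(\rH^{\geq k}(X))=\rH^{\leq2n-k}(Y),\qquad F(\rH^{\leq k}(X))=\rH^{\geq2n-k}(Y).
\]
Taking intersections, we find $F(\rH^k(X))=\rH^{2n-k}(Y)$ for all $k$. Let $\omega$ be an ample class on $Y$. For $k\leq n$ the composite
\[
 \rH^{2n-k}(X)\overset{F}{\longrightarrow}\rH^k(Y)
 \overset{\omega^{n-k}}{\longrightarrow}\rH^{2n-k}(Y)
 \overset{F^{-1}}{\longrightarrow}\rH^k(X)
\]
is an isomorphism induced by an algebraic cycle. By \cite[Thm.~2.9]{Kleiman}, the existence of such isomorphisms for all $k\leq n$ implies the Lefschetz standard conjecture for $X$. The same argument applies to $Y$.\qed

\end{document}
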